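\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{theorem}
\theoremstyle{plain}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}

\def\PVI{\mathrm{P}_{\mathrm{VI}}}
\def\Per{\mathrm{Per}}
\def\Fix{\mathrm{Fix}}
\def\Wall{\mathbf{Wall}}
\def\K{\mathcal{K}}
\def\Sol{\mathcal{S}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\k{\kappa}
\def\si{\sigma}
\def\th{\theta}
\def\vt{\vartheta}
\def\ga{\gamma}
\def\ve{\varepsilon}
\def\qed{\hfill $\Box$ \par\medskip}

\title{\bf Periodic Solutions to Painlev\'e VI and \\
Deformation of the Cayley Cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
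An elementary proof is given of the formula of Iwasaki and Uehara for
the number of periodic solutions to Painlev\'e VI along a Pochhammer
loop. After the Riemann-Hilbert correspondence, the only tools are a
maximum principle for a quadratic recurrence, Rouch\'e's theorem, and
the parametrization of the Cayley cubic by a torus.
It is also shown that the solutions are all simple for generic
parameters, but that multiplicities cannot be ignored in general.
\end{abstract}

\section{Introduction} \label{sec:intro}

A solution to the sixth Painlev\'e equation $\PVI(\k)$ is a
multivalued function on
\[
X = \P^1-\{0,1,\infty\},
\]
and it is called periodic along a loop in $X$ if it is restored after
finitely many turns of that loop. Iwasaki and Uehara \cite{IU1} found
that, for parameters $\k$ off a certain arrangement of hyperplanes,
the number of solutions restored after $N$ turns of a Pochhammer loop
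is
\[
(9+4\sqrt{5})^N + (9-4\sqrt{5})^N + 4.
\]
The aim of this article is to give a short proof of their theorem.

The proof in \cite{IU1} transfers the problem to a polynomial
automorphism of an affine cubic surface and then compactifies the
surface. The automorphism becomes a birational map, whose action on
cohomology is computed from the $27$ lines. One checks that the map
is analytically stable in the sense of \cite{DF} and has no curve of
periodic points, applies the Lefschetz formula, and subtracts the
contributions from infinity. The extensions to other loops \cite{IU2}
and to all parameters \cite{IU3,IU4} also rest on fixed point formulas
for birational maps of a compactification.

We keep the transfer to the affine cubic, which goes back to
\cite{IIS1,IIS2,Iwasaki}, and replace everything that follows it by
two observations.
\begin{itemize}
\item Periodic points are bounded, locally uniformly in $\k$, as one
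sees by looking at the largest coordinate along a periodic orbit.
Hence their number does not depend on $\k$.
\item The number can be read off near the Cayley cubic, where the map
is a quotient of a monomial map. The two exponential terms are the
trace of a $2\times2$ matrix, and the constant $4$ arises because each
of the four nodes splits into two points.
\end{itemize}
No compactification or cohomology is needed.

Several ingredients have earlier sources. The monomial dynamics on the
Cayley cubic, and the idea of studying other cubics by deformation from
it, appear in Cantat and Loray \cite{CL} and Cantat \cite{Cantat}.
Boundedness of periodic points is also known from the dynamics at
infinity described there; we give a direct estimate instead.
The map of Section \ref{sec:cayley} is the Fibonacci trace map
\cite{KKT}. Curves of fixed points of trace maps were studied by
Humphries and Manning \cite{HM}. The particular curve through a node
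that we use, together with the eigenvalues at the node, can be found in
Damanik and Gorodetski \cite[\S4]{DG}. Treating periodic orbits as
cyclic solutions of a recurrence is familiar from the work of Friedland
and Milnor \cite{FM} on H\'enon maps. Our contribution is to combine
these ideas into an exact count, and every computation needed for it
is carried out below.

The theorem is stated in Section \ref{sec:result} and transferred to
the cubic surface in Section \ref{sec:RHC}. We then bound the periodic
points (Section \ref{sec:max}), deduce that their number is constant
(Section \ref{sec:number}), and evaluate the constant
(Section \ref{sec:cayley}). Section \ref{sec:multiple}, which is not
needed for the proof, examines the role of multiplicities.

\section{Main Result} \label{sec:result}

The equation $\PVI(\k)$ is the system $dq/dz = \partial H/\partial p$,
$dp/dz = -\partial H/\partial q$ on $z \in X$, where
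\[
z(z-1) H = q_0q_1q_z\, p^2
- \{\k_1q_1q_z + (\k_2-1)q_0q_1 + \k_3q_0q_z\}\, p
+ \k_0(\k_0+\k_4)\, q_z
\]
and $q_{\nu} = q-\nu$. The parameters are subject to
$2\k_0+\k_1+\k_2+\k_3+\k_4 = 1$, so we regard
$\k = (\k_1,\k_2,\k_3,\k_4)$ as a point of $\K = \C^4$.
Denote by $\Wall \subset \K$ the union of the hyperplanes
\[
\k_i = m, \qquad \k_1 \pm \k_2 \pm \k_3 \pm \k_4 = 2m+1
\qquad (1 \le i \le 4, \ m \in \Z).
\]

Fix a base point $0 < z < 1$ and let $M_z(\k)$ be the space of initial
conditions at $z$, a smooth surface whose points are the solution germs
at $z$ \cite{IIS1,IIS2}. Continuation along a loop $\ell$ defines a
biholomorphism $\ell_*$ of $M_z(\k)$, the Poincar\'e return map.
Let $\ell_0$ and $\ell_1$ be the standard positive loops around $0$ and
$1$, and let $\wp = \ell_0\ell_1^{-1}\ell_0^{-1}\ell_1$ be the
Pochhammer loop. For $N \in \N = \{1,2,\dots\}$ we put
\[
\Per_N(\k) = \{\, Q \in M_z(\k) \,:\, \wp_*^N(Q) = Q \,\}.
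\]

The {\sl multiplicity} of an isolated fixed point of a holomorphic
surface map $F = (F_1,F_2)$ is
$\dim \C\{w_1,w_2\}/(F_1-w_1, F_2-w_2)$, in local coordinates $w$
centered at the point. It is independent of the coordinates. It equals
$1$ exactly when $1$ is not an eigenvalue of $dF$, and the point is
then called {\sl simple}. The symbol $\#$ denotes the number of fixed
points counted with multiplicity.

\begin{theorem}[Iwasaki and Uehara \cite{IU1}] \label{thm:main}
Let $\k \in \K-\Wall$ and $N \in \N$. Then $\Per_N(\k)$ is finite and
\begin{equation} \label{eqn:main}
\#\,\Per_N(\k) = C_N + 4, \qquad
C_N := (9+4\sqrt{5})^N + (9-4\sqrt{5})^N.
\end{equation}
\end{theorem}

\begin{remark} \label{rem:mult}
The statement in \cite{IU1} speaks of cardinality, but the quantity
computed there is an intersection number, and the convention of
counting with multiplicity is made explicit in
\cite[Theorem 1.6, Example 1.8]{IU3}. This is the only possible reading.
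We shall see in Proposition \ref{prop:multiple} that $\Per_N(\k)$ has
exactly $C_N+4$ distinct elements for generic $\k$, but fewer for a
particular $\k \in \K-\Wall$.
\end{remark}

\section{Riemann-Hilbert Correspondence} \label{sec:RHC}

For $\th = (\th_1,\th_2,\th_3,\th_4) \in \C^4$ let
$\Sol(\th) \subset \C^3$ be the zero set of
\[
f(x,\th) = x_1x_2x_3 + x_1^2+x_2^2+x_3^2
- \th_1x_1 - \th_2x_2 - \th_3x_3 + \th_4.
\]
Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.
Given $\k \in \K$, we put $a_i = 2\cos\pi\k_i$ and
$a_4 = -2\cos\pi\k_4$, and define $\th = \th(\k)$ by
\begin{equation} \label{eqn:th}
\th_i = a_ia_4 + a_ja_k, \qquad
\th_4 = a_1a_2a_3a_4 + a_1^2+a_2^2+a_3^2+a_4^2 - 4.
\end{equation}
The following description of the return maps is the only fact about
$\PVI(\k)$ that we use. It is also the starting point of \cite{IU1}.

\begin{theorem}[\cite{IIS1,IIS2,Iwasaki}] \label{thm:RH}
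Let $\k \in \K-\Wall$ and $\th = \th(\k)$. Then $\Sol(\th)$ is smooth,
and the Riemann-Hilbert correspondence is a biholomorphism
$M_z(\k) \to \Sol(\th)$. It conjugates $\ell_{0*}$ and $\ell_{1*}$ to
$g_1^2$ and $g_2^2$, where $g_i : (x,\th) \mapsto (x',\th')$ is given by
\[
(x_i',x_j',x_k') = (\th_j-x_j-x_kx_i,\, x_i,\, x_k), \qquad
(\th_i',\th_j',\th_k',\th_4') = (\th_j,\th_i,\th_k,\th_4).
\]
\end{theorem}

Let $\si_i$ be the involution of $\C^3$ that replaces $x_i$ by
$\th_i-x_i-x_jx_k$ and keeps $x_j$ and $x_k$. It preserves the
polynomial $f(\,\cdot\,,\th)$. Applying the formula for $g_i$ twice
gives $g_i^2 = \si_i\si_j$. Thus, as observed in \cite{IU1}, the map
$\wp_*$ is conjugated to
\[
(\si_1\si_2)(\si_3\si_2)(\si_2\si_1)(\si_2\si_3) = c^2,
\qquad c := \si_1\si_2\si_3.
\]
(The opposite convention for composing loops gives $\si_2c^{-2}\si_2$,
which leads to the same count.) From now on we fix $N$ and write
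\[
\Phi = c^{2N} : \C^3 \to \C^3, \qquad
\Fix(\th) = \{\, x \in \Sol(\th) \,:\, \Phi(x) = x \,\}.
\]
The map $\Phi$ is polynomial in $x$ and $\th$. Multiplicities of points
of $\Fix(\th)$ refer to the restriction of $\Phi$ to $\Sol(\th)$, so that
\begin{equation} \label{eqn:transfer}
\#\,\Per_N(\k) = \#\,\Fix(\th(\k)) \qquad (\k \in \K-\Wall).
\end{equation}

\section{Maximum Principle on Cubic Surface} \label{sec:max}

For $n \in \Z$ put $\vt_n = \th_i$, where $i \in \{1,2,3\}$ and
$i \equiv n \pmod 3$. Each $x \in \C^3$ extends to a unique sequence
$(y_n)_{n\in\Z}$ with $(y_1,y_2,y_3) = x$ and
\begin{equation} \label{eqn:rec}
y_n + y_{n+1}y_{n+2} + y_{n+3} = \vt_n.
\end{equation}
Any three consecutive terms, ordered by their indices modulo $3$, form
a point of $\C^3$. Replacing $y_{n+3}$ by $y_n$ in such a point is
just the action of $\si_i$ with $i \equiv n$. Consequently
$c(x) = (y_{-2},y_{-1},y_0)$, and if $x$ lies on $\Sol(\th)$ then so do
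all these points.

\begin{lemma} \label{lem:bound}
Let $\th \in \C^4$ and $r = \max\{1,|\th_1|,\dots,|\th_4|\}$.
Every $x \in \Fix(\th)$ satisfies $|x_i| \le r+34$ for $i = 1,2,3$.
In particular $\Fix(\th)$ is finite.
\end{lemma}
{\it Proof}.
The sequence attached to $x$ is periodic, so it has a term $y_n$ of
largest modulus $M$. We may assume $M \ge r$. By (\ref{eqn:rec}),
\[
|y_ny_{n\pm1}| \le r+2M \le 3M, \qquad \text{hence} \qquad
|y_{n\pm1}| \le 3.
\]
The equation $f = 0$ for the terms $y_{n-1}$, $y_n$, $y_{n+1}$ reads
\[
y_n^2 = -y_{n-1}y_ny_{n+1} - y_{n-1}^2 - y_{n+1}^2
+ \vt_{n-1}y_{n-1} + \vt_ny_n + \vt_{n+1}y_{n+1} - \th_4.
\]
Therefore $M^2 \le 9M + 18 + rM + 7r \le (r+34)M$, which is the bound.
Finally, a bounded algebraic subset of $\C^3$ is finite. \qed

\section{Conservation of Number} \label{sec:number}

We use Rouch\'e's theorem in two variables, in the following form
(see \cite[Chapter 5, \S2]{GH}). Let $B \subset \C^2$ be an open ball
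and $h_{\th}$ a holomorphic family of $\C^2$-valued holomorphic maps
defined near $\overline{B}$. If $h_{\th^0}$ has no zero on
$\partial B$, then the number of zeros of $h_{\th}$ in $B$, counted
with multiplicity, is constant for $\th$ near $\th^0$.

\begin{lemma} \label{lem:local}
For any $\th^0 \in \C^4$ the following hold.
\begin{enumerate}
\item Every open neighborhood of $\Fix(\th^0)$ in $\C^3$ contains
$\Fix(\th)$ for all $\th$ near $\th^0$.
\item Let $P \in \Fix(\th^0)$ be a smooth point of $\Sol(\th^0)$, of
multiplicity $\mu$ as a fixed point. Then $P$ has arbitrarily small
neighborhoods $U$ in $\C^3$ such that $\#(\Fix(\th) \cap U) = \mu$ for
all $\th$ near $\th^0$.
\end{enumerate}
\end{lemma}
{\it Proof}.
If $\th^m \to \th^0$ and $x^m \in \Fix(\th^m)$, then the sequence $x^m$
is bounded by Lemma \ref{lem:bound}, and its limit points lie in
$\Fix(\th^0)$. This gives assertion (1).

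For assertion (2), suppose for instance that
$\partial f/\partial x_3 \neq 0$ at $P$. By the implicit function
theorem, $P$ has a small product neighborhood $B' \times D$ in which
$\Sol(\th)$ is the graph of a function of $w = (x_1,x_2) \in B'$,
holomorphic in $(w,\th)$ for $\th$ near $\th^0$. Take a ball
$B \Subset B'$ about the projection of $P$, so small that for
$\th = \th^0$ the graph over $\overline{B}$ contains no other fixed
point and is mapped by $\Phi$ into $B' \times D$. The latter property
persists for $\th$ near $\th^0$. Now write $\Phi$ in the coordinate
$w$, put $U = B \times D$, and apply Rouch\'e's theorem to
$h_{\th}(w) = \Phi(w)-w$. \qed

\begin{proposition} \label{prop:const}
The number $\#\,\Per_N(\k)$ is finite and independent of
$\k \in \K-\Wall$.
\end{proposition}
{\it Proof}.
The surfaces $\Sol(\th(\k))$ are smooth for these $\k$, so the number is
finite and locally constant by (\ref{eqn:transfer}) and Lemmas
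\ref{lem:bound} and \ref{lem:local}. The set $\K-\Wall$ is connected,
because $\Wall$ is a locally finite union of complex hyperplanes. \qed

\section{Cayley Cubic and the Four Nodes} \label{sec:cayley}

It remains to count for a single parameter. We take
$\th = (0,0,0,-t)$, so that $\Sol(\th)$ is the level surface
\[
S_t = \{\, x \in \C^3 \,:\, f_0(x) = t \,\}, \qquad
f_0(x) = x_1x_2x_3 + x_1^2+x_2^2+x_3^2.
\]
The recurrence (\ref{eqn:rec}) now has constant coefficients, and hence
\[
c = T^3, \qquad \Phi = T^{6N}, \qquad
T(x_1,x_2,x_3) := (-x_3-x_1x_2,\, x_1,\, x_2).
\]

The surface $S_4$ is the Cayley cubic. Its classical parametrization
(see \cite{CL}) is
\[
\psi : (\C^{\times})^2 \to S_4, \qquad
w = (u,v) \mapsto -(uv+u^{-1}v^{-1},\ u+u^{-1},\ v+v^{-1}).
\]
For $x_2 = -(u+u^{-1})$ and $x_3 = -(v+v^{-1})$ we have
\[
f_0(x)-4 = (x_1+uv+u^{-1}v^{-1})(x_1+uv^{-1}+u^{-1}v),
\]
and the two factors agree only if $u^2 = 1$ or $v^2 = 1$. It follows
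that $\psi$ is onto, with fibers $\{w,w^{-1}\}$. It also follows that,
if $u^2 \neq 1$ and $v^2 \neq 1$, then $S_4$ is smooth at $\psi(w)$ and
$\psi$ is locally biholomorphic at $w$, since $(x_2,x_3)$ are local
coordinates on both sides. By symmetry the same holds whenever
$w \neq w^{-1}$, for then at most one of $u$, $v$, $uv$ has square $1$.
The four points with $w = w^{-1}$ are sent to the {\sl nodes}
\[
(-2,-2,-2), \qquad (-2,2,2), \qquad (2,-2,2), \qquad (2,2,-2).
\]

\begin{lemma} \label{lem:cayley}
The fixed points of $\Phi$ on $S_4$ are the four nodes and $C_N-4$
smooth points. The latter are all simple.
\end{lemma}
{\it Proof}.
Substitution shows that $T(\psi(u,v)) = \psi(uv,u)$. Thus
$\Phi(\psi(w)) = \psi(w^A)$, where $w \mapsto w^A$ is the monomial map
with exponent matrix
\[
A = \begin{pmatrix} 1 & 1 \\ 1 & 0 \end{pmatrix}^{6N}
  = \begin{pmatrix} 13 & 8 \\ 8 & 5 \end{pmatrix}^{N}.
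\]
This matrix has eigenvalues $(9\pm4\sqrt{5})^N$, trace $C_N$ and
determinant $1$. The point $\psi(w)$ is fixed if and only if $w^A = w$
or $w^A = w^{-1}$. These equations have
\[
|\det(A-I)| = C_N-2 \qquad \text{and} \qquad |\det(A+I)| = C_N+2
\]
solutions respectively. A common solution satisfies $w = w^{-1}$, and
conversely the four points with $w = w^{-1}$ solve both equations,
because $A \equiv I \pmod 2$. The other $2C_N-8$ solutions are
identified in pairs by $\psi$ and give $C_N-4$ smooth fixed points.
At each of them the differential of $\Phi|_{S_4}$ is conjugate to $A$
or $-A$, and $1$ is an eigenvalue of neither. \qed

\begin{lemma} \label{lem:node}
Each node has arbitrarily small neighborhoods $U$ in $\C^3$ such that,
for all $t \neq 4$ near $4$, the map $\Phi$ has exactly two fixed
points on $S_t \cap U$, both of them simple.
\end{lemma}
{\it Proof}.
Changing the signs of two coordinates preserves $f_0$ and commutes with
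every $\si_i$. So it is enough to treat the node $P = (-2,-2,-2)$.
Consider the smooth curve
\begin{equation} \label{eqn:curve}
\ga(\tau) = (a,b,a), \qquad a = -1-\tau, \quad b = -1-\tau^{-1}
\qquad (\tau \in \C^{\times}),
\end{equation}
which passes through $P$ at $\tau = 1$. Put
$s = 2+\tau+\tau^{-1}$, so that $s = ab = -(a+b)$. Then
$T(a,b,a) = (b,a,b)$, that is, $T(\ga(\tau)) = \ga(\tau^{-1})$.
Hence $\Phi$ fixes $\ga$ pointwise.

The differential of $T$ at its fixed point $P$ is
\[
\begin{pmatrix} 2 & 2 & -1 \\ 1 & 0 & 0 \\ 0 & 1 & 0 \end{pmatrix},
\]
with eigenvalues $-1$ and $(3\pm\sqrt{5})/2$. Therefore $d\Phi-I$ has
rank $2$ at $P$, and two of the three equations $\Phi(x) = x$ define a
smooth curve near $P$. This curve contains $\ga$, so it coincides with
$\ga$ near $P$. We conclude that, near $P$, the fixed point set of
$\Phi$ in $\C^3$ is exactly $\ga$, and the kernel of $d\Phi-I$ at
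$\ga(\tau)$ is the line spanned by $\ga'(\tau)$.

On the other hand, using $a^2b = -a(a+b)$ we find
\begin{equation} \label{eqn:level}
f_0(\ga(\tau)) = a^2-ab+b^2 = s^2-3s
= 4 + (s+1)\,\frac{(\tau-1)^2}{\tau}.
\end{equation}
Since $s+1 = 5$ at $\tau = 1$, the function $f_0 \circ \ga - 4$ has a
zero of order exactly two there. So for $t \neq 4$ near $4$ the
equation $f_0(\ga(\tau)) = t$ has exactly two roots near $1$, and both
are simple roots. At the two corresponding points $S_t$ is smooth and
transverse to $\ga$. Thus $d\Phi-I$ is injective on the tangent plane
of $S_t$, which means that the two fixed points are simple. \qed

\noindent
{\it Proof of Theorem $\ref{thm:main}$}.
Choose disjoint neighborhoods of the fixed points on $S_4$ as in
Lemmas \ref{lem:local}(2) and \ref{lem:node}. For $t \neq 4$ near $4$
they contain all fixed points on $S_t$, by Lemma \ref{lem:local}(1).
In view of Lemma \ref{lem:cayley}, the surface $S_t$ therefore carries
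exactly
\[
(C_N-4) + 4 \cdot 2 = C_N+4
\]
fixed points of $\Phi$, all simple. Now formula (\ref{eqn:th}) shows
that
\begin{equation} \label{eqn:line}
\k = (\tfrac12,\tfrac12,\tfrac12,\k_4)
\qquad \text{gives} \qquad
\Sol(\th(\k)) = S_t, \quad t = 4\sin^2\pi\k_4,
\end{equation}
and such a $\k$ lies off $\Wall$ whenever $\k_4$ is not real.
Take $\k_4 = \frac12+\sqrt{-1}\,\ve$ with small $\ve > 0$. Then
$t = 4\cosh^2\pi\ve$ is slightly larger than $4$, so (\ref{eqn:main})
holds for this $\k$ by (\ref{eqn:transfer}). By Proposition
\ref{prop:const} it holds for every $\k \in \K-\Wall$. \qed

\section{Multiple Periodic Solutions} \label{sec:multiple}

We finish by justifying Remark \ref{rem:mult}.

\begin{proposition} \label{prop:multiple}
For every $N \in \N$ the following hold.
\begin{enumerate}
\item For $\k$ outside a proper analytic subset of $\K-\Wall$, the set
$\Per_N(\k)$ has exactly $C_N+4$ distinct elements.
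\item The parameter
$\k = (\frac12,\frac12,\frac12,\frac{\sqrt{-1}}{\pi}\log 2)$ lies in
$\K-\Wall$, and for it $\Per_N(\k)$ has fewer than $C_N+4$ distinct
elements.
\end{enumerate}
\end{proposition}
{\it Proof}.
A point $x \in \Fix(\th(\k))$ fails to be simple exactly when the
$4\times3$ matrix formed by $d\Phi-I$ and $d_xf$ has rank less than
$3$. The pairs $(x,\k)$ of this kind form an analytic subset of
$\C^3 \times (\K-\Wall)$, whose projection to $\K-\Wall$ is a proper
map by Lemma \ref{lem:bound}. The image is analytic by Remmert's
theorem, and it omits the parameter used in the proof of Theorem
\ref{thm:main}. This proves assertion (1).

By (\ref{eqn:line}), the parameter in assertion (2) lies off $\Wall$
and gives $t = -9/4$. Choose $\tau$ with $s = 3/2$. By
(\ref{eqn:level}) we have $f_0(\ga(\tau)) = -9/4$ and
$(f_0\circ\ga)'(\tau) = (2s-3)\,s'(\tau) = 0$. Hence $\ga'(\tau)$ is a
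nonzero tangent vector to $S_{-9/4}$ fixed by $d\Phi$. The fixed point
$\ga(\tau)$ is therefore not simple, and the assertion follows from
Theorem \ref{thm:main}. \qed

\begin{remark} \label{rem:N=1}
For $N = 1$ the count can be seen explicitly. The map $c^2$ fixes
pointwise the three coordinate axes and the four curves obtained from
(\ref{eqn:curve}) by changing an even number of signs. A general $S_t$
meets each axis in two points and, by (\ref{eqn:level}), each curve in
four points. These are the $6+16 = 22 = C_1+4$ fixed points.
At $t = -9/4$ the sixteen points merge in pairs, and only $14$ distinct
points remain.
\end{remark}

\end{document}
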